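\documentclass[aps,prd,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand \p{\partial}
\newcommand \pn{\partial_n}
\newcommand \g{\gamma}
\newcommand \re{{\rm Re}\,}
\newcommand \N{{\cal N}}
\newcommand \B{{\cal B}}
\newcommand \sR{{\sf R}}
\newcommand \sB{{\sf B}}
\newcommand \bth{\bar\theta}

\begin{document}

\title{A sharp well-posedness criterion for constraint-preserving
boundary conditions in the BSSN and NOR formulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

Gundlach and Mart\'\i n-Garc\'\i a derived a family of
constraint-preserving boundary conditions from the conserved energies
of the BSSN and NOR systems, and conjectured that it gives a
well-posed problem. We decide this conjecture for all absorbing
members of the family in which the characteristic speeds are $0$ and
$\pm1$. The answer depends on two numbers $z$ and $\theta$, formed
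from coefficients of the energy that do not appear in the field
equations: the problem is well-posed if and only if $z<0$ and
$\theta<1/2$. In this range we prove local existence, uniqueness and
constraint preservation for the full nonlinear equations, without loss
of derivatives. The data need not be small or obey the
constraints. Outside this range we construct vacuum counterexamples.
They cover both worked examples of the original paper, and include
modes of arbitrarily large growth rate in cases that pass the usual
half-space mode test.

\end{abstract}

\maketitle


\section{Introduction}

Most simulations in numerical relativity evolve the Einstein equations
on a finite region, and need boundary conditions at its edge. These
have two tasks. They must stop constraint violations from entering the
region, and they must give a well-posed problem, without which
refining the grid need not improve the answer. For a linear
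perturbation $\delta u$ of a solution, well-posedness is an estimate
\begin{equation}
\label{intro}
\|\delta u(t)\|\le C\left(\|\delta u(0)\|+\|\delta F\|\right),
\end{equation}
where $F$ stands for the free boundary data and $C$ does not depend on
the frequencies present in the perturbation. The two tasks compete.
The constraints contain derivatives of the evolved variables.
Conditions that preserve them therefore usually lie outside the
maximally dissipative class, for which symmetric hyperbolicity would
guarantee (\ref{intro}).

Gundlach and Mart\'\i n-Garc\'\i a \cite{GM}, from now on GM, showed
that the Baumgarte-Shapiro-Shibata-Nakamura (BSSN) \cite{SN,BS} and
Nagy-Ortiz-Reula (NOR) \cite{NOR} formulations, with a densitised
lapse and a given shift, are symmetric hyperbolic as second-order
systems. So are their constraint systems. Extending an idea of
\cite{CPRST}, they used the conserved energies to build
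constraint-preserving boundary conditions for a smooth boundary with
tangential shift. These depend on four reflection coefficients
$\kappa_i$, and on coefficients that remain free in the energies. For
one set of coefficients in each formulation, GM checked that the
frozen problem on a half space has no growing modes. They conjectured
that this mode test is sufficient, and that their initial-boundary
value problem is well-posed.

Nonlinear well-posedness with constraint-preserving boundary
conditions is known for the Friedrich-Nagy system \cite{FN} and the
harmonic formulation \cite{KW,KRSW}. For BSSN, Beyer and Sarbach
\cite{BeyerSarbach} treat the nonlinear equations, but their boundary
conditions do not preserve the constraints. Those of N\'u\~nez and
Sarbach \cite{NS} do, and allow a dynamical lapse and shift, but are
shown to be well-posed only after linearising around Minkowski
spacetime. Hilditch and Ruiz \cite{HR} treat a related conformal
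system with frozen coefficients. The review \cite{STreview} lists the
nonlinear BSSN problem as open, and records only the mode test for the
absorbing conditions of GM.

There are also warnings in the literature. Growing half-space modes
have been found for some constraint-preserving conditions in
first-order formulations \cite{CS}, even when the main and constraint
systems are both symmetric hyperbolic \cite{ST}. Reula and Sarbach
\cite{RS} showed in a Maxwell model that mode tests can miss a failure
of the $L^2$ estimate. More recently, losses of derivatives have been
classified for geometric boundary data in linearised gravity
\cite{SAL}. None of these results decides the conjecture of GM.

Here we decide it in the class for which GM carried out their mode
analysis, where all characteristic speeds are $0$ or $\pm1$. We allow
every positive energy in this class, and all absorbing conditions,
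$|\kappa_i|<1$. The main system energy enters the boundary conditions
through two numbers $-1/2<z<1/3$ and $0<\theta<3/2$. We prove that the
problem is well-posed if and only if
\begin{equation}
\label{criterion}
z<0 \quad\hbox{and}\quad \theta<\tfrac12 .
\end{equation}
When (\ref{criterion}) holds, we obtain a well-posedness theorem for
the full nonlinear equations, including solutions that violate the
constraints. When it fails, the estimate (\ref{intro}) is false
already for vacuum perturbations of flat space. Both worked examples
of GM violate (\ref{criterion}), but a change of two coefficients
repairs each of them.

Sec.~\ref{section:method} sets up the norms and the tools for systems
of wave equations. In Sec.~\ref{section:equations} we bring both
formulations into a common form. Sec.~\ref{section:energy} constructs
a new energy, which is positive when (\ref{criterion}) holds, and
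Sec.~\ref{section:nonlinear} uses it to solve the nonlinear problem.
The counterexamples are in Sec.~\ref{section:modes}, and we conclude
in Sec.~\ref{section:conclusions}.


\section{Method and notation}
\label{section:method}

\subsection{Norms}

The spatial domain $\Omega$ is compact with smooth boundary. It is
either a region of $\mathbb R^3$, or the slab $|x^1|\le L$ with $x^2$
and $x^3$ of period $2\pi$. Time runs over $[0,t_0]$. The outward unit
normal with respect to the 3-metric $\g_{ij}$ is $n^i$, and
$q_{ij}=\g_{ij}-n_in_j$. As in \cite{GM}, an index $n$ is contracted
with $n^i$, indices $A,B,\dots$ are projected with $q_{ij}$, and a
pair $qq$ is traced with $q^{ij}$. TF is the tracefree part with
respect to $q_{ij}$. {\em All projections and contractions are carried
out after differentiation.} The symbol $\p u$ includes the time
derivative.

We write $|g|$ for the norm in $L^2(\p\Omega)$, and
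\begin{align}
\|u\|_m&\equiv\sum_{j\le m}\|\p_t^ju\|_{H^{m-j}(\Omega)},\\
|g|_{m-1/2}&\equiv\sum_{j\le m-1}\|\p_t^jg\|_{H^{m-j-1/2}(\p\Omega)}.
\end{align}
For boundary data, $\|F\|_{H^k}$ is the norm on
$[0,t_0]\times\p\Omega$. The trace theorem bounds $|u|$ by
$\|u\|_{H^1}$, $|u|_{m-1/2}$ by $\|u\|_m$, and $|F|_{k-1/2}$ by
$\|F\|_{H^k}$.

The unknowns will be $\g_{ij}$, the extrinsic curvature $K_{ij}$ and a
constraint variable $G_i$. We measure them by
\begin{equation}
\N_k\equiv\|\g\|_{k+1}+\|G\|_k .
\end{equation}
Through the evolution equations, this is equivalent to the
$H^{k+1}\times H^k\times H^k$ norm of $(\g,K,G)$ at fixed time. We
call the boundary conditions {\em well-posed} if, for every $k\ge2$,
the smooth linear perturbations of any smooth solution obey
\begin{equation}
\label{WP}
\sup_{t\le t_0}\N_k[\delta u]\le
C\left(\N_k[\delta u](0)+\|\delta F\|_{H^k}\right).
\end{equation}
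When (\ref{WP}) fails below, it fails for every $k$.

\subsection{Systems of wave equations}

Let $\g_{ij}$ be a given smooth metric, and $\alpha=Q\sqrt{\det\g}$
with $Q(t,x)>0$ smooth. Put $\p_0=\alpha^{-1}\p_t$, and let
$\Box\equiv\alpha^{-2}\p_t^2-\g^{ij}\p_i\p_j$ act on each Cartesian
component of $u$. We consider
\begin{equation}
\label{linear}
\Box u=f, \qquad
\B u\equiv\pn u+\sR\,\p_0u+\sB^A\p_Au=g ,
\end{equation}
where the second equation holds on $\p\Omega$, and the matrices $\sR$
and $\sB^A$ are smooth functions of $x$ and $\g_{ij}$. We call $\B$
{\em dissipative} if there is a positive inner product
$\langle\,,\rangle$, also smooth in $x$ and $\g_{ij}$, such that
\begin{itemize}
\item $\sR$ is symmetric and non-negative,
\item $\sB^A$ is antisymmetric,
\item the Hermitian matrix $i\sB^A\omega_A$ has norm at most
$\sqrt\lambda\,|\omega|$, with a constant $\lambda<1$.
\end{itemize}
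All boundary coefficients are extended smoothly into $\Omega$, the
inner product remaining positive. In this Section, constants depend on
the metric only through bounds on $\g^{-1}$ and on the $C^2$ norm of
$\g$.

We shall use that, for a Lipschitz coefficient $m^A$,
\begin{equation}
\label{half}
\Bigl|\oint m^Au\,\p_Au'\,dS\Bigr|\le C\|u\|_{H^1}\|u'\|_{H^1}.
\end{equation}
To see this, write the left side as the volume integral of a normal
derivative, and integrate $\p_A$ by parts in the term that contains
$\pn\p_Au'$. This also shows that the coefficient of the product of
the two gradient norms is proportional to $\sup|m|$.

For dissipative $\B$, define the energy
\begin{align}
2E\equiv{}&\int\left(\langle\p_0u,\p_0u\rangle
+\langle\p_iu,\p^iu\rangle+C_0\langle u,u\rangle\right)dV\nonumber\\
&+\oint\langle u,\sB^A\p_Au\rangle\,dS .
\end{align}
With constant coefficients on a half space, each transversal Fourier
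mode obeys
\begin{equation}
\int\left(|\pn u|^2+\omega^2|u|^2\right)dx\ge|\omega|\,|u(0)|^2 .
\end{equation}
The boundary term is then at most $\sqrt\lambda$ times the gradient
term. A partition of unity and (\ref{half}) extend this to variable
coefficients, up to an arbitrarily small multiple of the gradient term
and a multiple of $\|u\|_0^2$. Hence $E$ is equivalent to $\|u\|_1^2$
if $C_0$ is large.

The time derivative of the volume term produces the flux
$\oint\langle\p_tu,\pn u\rangle dS$, in which we substitute the
boundary condition. As $\sB^A$ is antisymmetric, the part of the flux
containing it cancels the time derivative of the boundary term in $E$,
apart from terms in which a coefficient is differentiated. These are
bounded by (\ref{half}) or by $|u|\,|\p_0u|$. Thus
\begin{align}
\label{Edot}
{dE\over dt}\le{}&-\oint\alpha\langle\p_0u,\sR\,\p_0u\rangle\,dS
+C|\p_0u|\left(|g|+\|u\|_1\right)\nonumber\\
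&+C\left(\|u\|_1^2+\|f\|_0^2\right).
\end{align}

We take one existence theorem from the literature \cite{Shibata}. For
a system of wave equations with smooth coefficients on a region of
$\mathbb R^3$, with $\sR$ symmetric and non-negative, $\sB^A$
antisymmetric, and the energy coercive as above, smooth data that obey
the compatibility conditions to all orders have a unique smooth
solution. This is stated for the Euclidean inner product. A linear
change of $u$ reduces (\ref{linear}) to that case up to lower-order
terms, which can be added by iteration using (\ref{high}) below.

\subsection{Boundary identities}

When $\sR$ has a kernel, (\ref{Edot}) does not close by itself. We
supplement it with multiplier identities of Rellich type. Let $u$ and
$u'$ be two components of a solution of $\Box u=f$, and put
\begin{equation}
{\cal E}\equiv\sup_{t'\le t}\|u\|_1^2+\int_0^t\|f\|_0^2\,dt' .
\end{equation}
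Contract any of
\begin{gather}
\p_0u\,\p_0u'+\pn u\,\pn u'-\p_Au\,\p^Au', \label{I1}\\
\pn u\,\p_Au'+\p_Au\,\pn u', \label{I2}\\
\p_Au\,\p_Bu'-\p_Bu\,\p_Au' \label{I3}
\end{gather}
with a smooth function of $x$ and $\g_{ij}$, and integrate over
$[0,t]\times\p\Omega$. The result is $O({\cal E})$.

For (\ref{I1}) and (\ref{I2}), apply the divergence theorem to the
stress tensor
$2\p_{(\mu}u\,\p_{\nu)}u'-g_{\mu\nu}\p^\rho u\,\p_\rho u'$ of the
spacetime metric, contracted with a vector field that is respectively
normal or transversal at the boundary. For (\ref{I3}), integrate by
parts on $\p\Omega$ and use (\ref{half}).


\section{The BSSN and NOR systems}
\label{section:equations}

\subsection{Field equations}

Both formulations add three variables to the Arnowitt-Deser-Misner
equations, $\tilde\Gamma^i$ in BSSN and $f_i$ in NOR. We use in their
place the constraint $G_i$ that expresses their definition. In BSSN we
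enforce the two algebraic constraints, as GM do. The lapse is
$\alpha=Q\sqrt{\det\g}$. The functions $Q>0$ and $\beta^i$ are smooth
and given, and $\beta^i$ is tangential at $\p\Omega$. With
$\p_0\equiv\alpha^{-1}(\p_t-{\cal L}_\beta)$, the equations are
\begin{align}
\p_0\g_{ij}={}&-2K_{ij}, \label{gdot}\\
\p_0K_{ij}={}&R_{ij}-\alpha^{-1}D_iD_j\alpha-2K_{il}{K^l}_j+KK_{ij}
\nonumber\\
&+D_{(i}G_{j)}+c\,\g_{ij}\Theta+\{G\}, \label{Kdot}\\
\p_0G_i={}&2M_i+\{G\}, \label{Gdot}
\end{align}
where
\begin{gather}
H\equiv R-K_{ij}K^{ij}+K^2,\quad M_i\equiv D^jK_{ij}-D_iK,\nonumber\\
\Theta\equiv H+D^iG_i .
\end{gather}
The symbol $\{G\}$ stands for any term linear in $G_i$ whose
coefficients are smooth functions of $(t,x,\g,\p_i\g,K,G)$. Different
published versions of the equations differ in such terms.

NOR is the case $c=0$. BSSN is the case $c=-1/3$, which removes the
Ricci scalar from the equation for the trace $K$; see also \cite{GM06}.
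In the notation of GM we have set $\sigma=ab=1$, and absorbed $a$ into
$G_i$.

\subsection{Boundary conditions}

We split any symmetric tensor $u_{ij}$ into
\begin{align}
T_{AB}&\equiv u_{AB}^{\rm TF}, & v&\equiv u_{nn}+(1-\theta)u_{qq},
\nonumber\\
N_A&\equiv u_{nA}, & S&\equiv u_{qq},
\end{align}
and define
\begin{equation}
\label{Zdef}
Z_i\equiv G_i+\g^{jk}\left(\p_k\g_{ij}-\p_i\g_{jk}\right).
\end{equation}
Appendix~\ref{appendix:parameters} shows that the six boundary
conditions of GM are, with $u_{ij}=\g_{ij}$,
\begin{align}
(\pn+r_1\p_0)G_n-w\,\p^AG_A&=(1+4c)\Theta+\{G\}, \label{BC1}\\
(\pn+r_2\p_0)G_A+w\,\p_AG_n&=\{G\}, \label{BC2}\\
(\pn+r_3\p_0)v-2\theta z\,\p^AN_A&=\nu Z_n+F, \label{BC3}\\
(\pn+r_4\p_0)T_{AB}+2z\,[\p_{(A}N_{B)}]^{\rm TF}&=F_{AB}^{\rm TF}.
\label{BC4}
\end{align}
Here $r_i=(1+\kappa_i)/(1-\kappa_i)$, $\nu$ is a constant, and $F$ and
$F_{AB}$ are the free data, which we denote collectively by $F$. GM
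fix only the principal part. In our positive results the data may
therefore be multiplied by, or have added to them, arbitrary smooth
functions of $(t,x,\g)$.

The conditions $|\kappa_i|<1$ and the positivity of the two energies of
GM give
\begin{equation}
\label{ranges}
0<r_i<\infty,\quad |w|<1,\quad
-\tfrac12<z<\tfrac13,\quad 0<\theta<\tfrac32 ,
\end{equation}
which we assume throughout. Every pair $(z,\theta)$ in this range
occurs.

\subsection{Reduction to wave equations}

The flow of the shift maps $\Omega$ to itself. We use it to set
$\beta^i=0$. This preserves the form of
(\ref{gdot}-\ref{Gdot}) and (\ref{BC1}-\ref{BC4}), with a new $Q$ and
new lower-order terms of the allowed kind, and replaces our norms by
equivalent ones.

Let $P$ denote any smooth function of $(t,x,\g,\p\g,Z)$, and $P'$ one
that may also depend on $\p^2\g$ and $\p Z$. We have
\begin{align}
R_{ij}-\alpha^{-1}D_iD_j\alpha+D_{(i}G_{j)}
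&=-\tfrac12\p^k\p_k\g_{ij}+\p_{(i}Z_{j)}+P,\nonumber\\
\Theta&=\p^iZ_i+P .
\end{align}
In $\p_0Z_i$ the derivatives of $K_{ij}$ cancel. The system
(\ref{gdot}-\ref{Gdot}) is therefore equivalent to
\begin{align}
\Box\g_{ij}&=-2\p_{(i}Z_{j)}-2c\,\g_{ij}\p^kZ_k+P, \label{E1}\\
\p_tZ_i&=P. \label{E2}
\end{align}
Solve (\ref{Zdef}) for $G_i$, apply $\Box$, and use these two
equations. This gives
\begin{equation}
\label{E3}
\Box G_i=-(1+4c)\,\p_i\p^kZ_k+P' .
\end{equation}

We now treat $\g_{ij}$, $Z_i$ and $G_i$ as independent unknowns in
(\ref{E1}-\ref{E3}), and impose the definition (\ref{Zdef}) only on
the boundary. A similar use of constraints as boundary conditions for
the metric is made in the harmonic formulation \cite{KW}. With
$\bth\equiv1/2-\theta$, the components of (\ref{Zdef}) are
\begin{align}
\pn S-\p^AN_A&=G_n-Z_n, \label{BC5}\\
\pn N_A+\p^BT_{AB}-\p_Av+\bth\,\p_AS&=Z_A-G_A. \label{BC6}
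\end{align}
The left sides of (\ref{BC3}), (\ref{BC4}), (\ref{BC5}) and
(\ref{BC6}) form an operator $\B_\g$ of the type (\ref{linear}),
acting on $\g_{ij}$. The left sides of (\ref{BC1}-\ref{BC2}) form
another, $\B_G$, acting on $G_i$, and we write their right sides as
$(1+4c)n_i\p^kZ_k+P$. We refer to (\ref{E1}-\ref{E3}) with these nine
boundary conditions as the extended problem.

Any smooth solution of the original problem solves the extended one.
Conversely, take a smooth solution of the extended problem whose
initial data come from the original one, and define $\hat G_i$ from
$\g_{ij}$ and $Z_i$ by (\ref{Zdef}). Both $\hat G_i$ and $G_i$ obey
(\ref{E3}), so $\Box(\hat G_i-G_i)=0$. The difference has zero initial
data, and vanishes on the boundary by (\ref{BC5}-\ref{BC6}). Hence
$\hat G_i=G_i$, and the two problems are equivalent.


\section{Energy estimates}
\label{section:energy}

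We show that solutions of (\ref{linear}) obey
\begin{align}
\label{basic}
\|u(t)\|_1^2&+\int_0^t|\p_tu|^2dt'\nonumber\\
&\le C\Bigl(\|u(0)\|_1^2+\int_0^t(\|f\|_0^2+|g|^2)\,dt'\Bigr)
\end{align}
for $\B=\B_G$, and also for $\B=\B_\g$ if (\ref{criterion}) holds. We
then extend this to higher derivatives.

\subsection{Constraint system energy}

For $\B_G$ we use the inner product $G^iG_i$. The matrix $\sB^A$ is
antisymmetric, and $i\sB^A\omega_A$ has eigenvalues $0$ and
$\pm w|\omega|$. The matrix $\sR$ has eigenvalues $r_1$ and $r_2$, and
so is strictly positive. The first term on the right of (\ref{Edot})
therefore absorbs $|\p_0u|$ in the second, and Gronwall's inequality
gives (\ref{basic}).

\subsection{Main system energy}

Assume (\ref{criterion}). Then the inner product
\begin{equation}
\label{weights}
\langle u,u\rangle\equiv{T_{AB}T^{AB}\over2|z|}+{v^2\over2\theta|z|}
+\bth S^2+N_AN^A
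\end{equation}
is positive. Unlike the energies of GM, it depends on the normal to
the boundary. The weights have been chosen so that
\begin{align}
\langle u',\sB^A\p_Au\rangle={}&N'^B\p^AT_{AB}-T'^{AB}\p_AN_B\nonumber\\
&+v'\p^AN_A-N'^A\p_Av\nonumber\\
&+\bth\left(N'^A\p_AS-S'\p^AN_A\right),
\end{align}
which shows that $\sB^A$ is antisymmetric. The matrix $i\sB^A\omega_A$
exchanges $N_A$ with $(T_{AB},v,S)$, and its square acts on $N_A$ as
\begin{equation}
|z|\,\omega^2N_A+(2\theta|z|+\bth)\,\omega_A\omega^BN_B .
\end{equation}
Its norm is therefore $\sqrt\lambda\,|\omega|$, with
\begin{equation}
\lambda=|z|+2\theta|z|+\bth=1-\left(\tfrac12+\theta\right)(1+2z)<1 .
\end{equation}
Finally, $\sR$ is diagonal, with entries $r_4$ and $r_3$ on $T_{AB}$
and $v$, and zero on $S$ and $N_A$. Thus $\B_\g$ is dissipative, but
(\ref{Edot}) controls only $\p_0T_{AB}$ and $\p_0v$ on the boundary.

We now show that these control all first derivatives there. Let
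$[\,\cdot\,,\cdot\,]$ and $[\,\cdot\,]$ be the inner product and norm
in $L^2([0,t]\times\p\Omega)$. Put
\begin{gather}
\Xi\equiv[\p u],\qquad m\equiv[\p_AN_B],\qquad d\equiv[\p^AN_A],\nonumber\\
{\cal D}^2\equiv[\p_0T]^2+[\p_0v]^2+[g]^2+{\cal E}.
\end{gather}
In this subsection $\approx$ and $\lesssim$ denote equality and
inequality up to $C{\cal D}({\cal D}+\Xi)$. The boundary conditions
say that, up to errors of norm $O({\cal D})$,
\begin{align}
\pn T_{AB}&=2|z|\,[\p_{(A}N_{B)}]^{\rm TF}, \label{b1}\\
\pn v&=-2\theta|z|\,\p^AN_A, \label{b2}\\
\pn S&=\p^AN_A, \label{b3}\\
\pn N_A&=-\p^BT_{AB}+\p_Av-\bth\,\p_AS. \label{b4}
\end{align}

As $\p\Omega$ is two-dimensional, (\ref{I3}) gives
\begin{gather}
\bigl[[\p_{(A}N_{B)}]^{\rm TF}\bigr]^2\approx\tfrac12m^2,\qquad
d^2\lesssim m^2,\nonumber\\
[\p^BT_{AB}]^2\approx\tfrac12[\p_CT_{AB}]^2 .
\end{gather}
By (\ref{I1}) and (\ref{b1}),
$[\p_CT_{AB}]^2\approx[\pn T]^2\approx2z^2m^2$, and so
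\begin{equation}
\label{divT}
[\p^BT_{AB}]^2\approx z^2m^2 .
\end{equation}
Next, (\ref{I2}) and (\ref{b1}-\ref{b3}) give
\begin{align}
[\p^BT_{AB},\pn N^A]&\approx-[\pn T_{AB},\p^AN^B]\approx-|z|m^2,
\label{TN}\\
[\p_Av,\pn N^A]&\approx-[\pn v,\p^AN_A]\approx2\theta|z|d^2,\\
[\p_AS,\pn N^A]&\approx-[\pn S,\p^AN_A]\approx-d^2 .
\end{align}
Taking the inner product of (\ref{b4}) with $\pn N^A$, we obtain the
upper bound
\begin{equation}
\label{upper}
[\pn N]^2\approx|z|m^2+(2\theta|z|+\bth)d^2\lesssim\lambda m^2 .
\end{equation}
On the other hand, (\ref{divT}) and (\ref{TN}) give the lower bound
\begin{equation}
0\le\bigl[\p^BT_{AB}+|z|\pn N_A\bigr]^2
\approx z^2\left([\pn N]^2-m^2\right).
\end{equation}
Because $\lambda<1$, the two together imply $m^2\approx0$.

The other derivatives follow in turn. The squared norms of all normal
derivatives are $\approx0$ by (\ref{b1}-\ref{b3}) and (\ref{upper}).
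Then (\ref{I1}) gives the same for $\p_0N_A$, $\p_CT_{AB}$ and
$\p_Av$. Since $\bth\ne0$, (\ref{b4}) gives it for $\p_AS$, and
(\ref{I1}) for $\p_0S$. Hence $\Xi^2\le C{\cal D}({\cal D}+\Xi)$, that
is,
\begin{equation}
\label{trace}
\Xi\le C{\cal D}.
\end{equation}

Integrating (\ref{Edot}) in time, we have for any $\epsilon>0$
\begin{align}
\sup_{t'\le t}\|u\|_1^2&+[\p_0T]^2+[\p_0v]^2
\le C\|u(0)\|_1^2+\epsilon\,\Xi^2\nonumber\\
&+C_\epsilon\int_0^t\left(\|u\|_1^2+\|f\|_0^2+|g|^2\right)dt' .
\end{align}
For small $\epsilon$, (\ref{trace}) allows us to absorb
$\epsilon\,\Xi^2$. Gronwall's inequality and a second use of
(\ref{trace}) then prove (\ref{basic}).

\subsection{Higher derivatives}

As in \cite{Shibata,Koch}, we differentiate only in time, and recover
the spatial derivatives from an elliptic estimate. Let $k\ge5$ and
$1\le m\le k$, and let constants now depend on bounds for $\|\g\|_k$
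and $\g^{-1}$.

Apply (\ref{basic}) to $\p_t^mu$. The commutator $[\p_t^m,\Box]u$
consists of terms $\p_t^ja\,\p^2\p_t^{m-j}u$ with $j\ge1$, where $a$
is a function of $(t,x,\g)$. By the Sobolev product rule its $L^2$
norm is at most $C\|u\|_{m+1}$. The commutator $[\p_t^m,\B]u$ consists
of terms $\p_t^ja\,\p\p_t^{m-j}u$. We bound their traces by their
$H^1(\Omega)$ norms, which gives
$C(\|u\|_{m+1}+\|\g\|_{m+1}\|u\|_m)$. The last term is needed only for
$j=m=k$.

The matrix $|\omega|+i\sB^A\omega_A$ is invertible for $\omega\ne0$.
Hence $\pn+\sB^A\p_A$ is an elliptic boundary condition for the
Laplacian, and \cite{ADN}
\begin{align}
\|u\|_{H^{l+2}}\le C\bigl(&\|\p^i\p_iu\|_{H^l}+\|u\|_{L^2}\nonumber\\
&+\|(\pn+\sB^A\p_A)u\|_{H^{l+1/2}(\p\Omega)}\bigr).
\end{align}
For $l\le k-1$ the constant depends only on the bounds above, as one
sees by commuting derivatives through the case $l=0$.

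Apply this to $\p_t^ju$ with $l=m-1-j$, for $j=m-1,\dots,0$ in turn.
The terms with $\p_t^{j+1}u$ and $\p_t^{j+2}u$ have been bounded in
the previous steps. The commutators are $O(\|u\|_m)$, and
\begin{equation}
\label{integrate}
\|u(t)\|_m\le\|u(0)\|_m+\int_0^t\|u\|_{m+1}\,dt' .
\end{equation}
The result, for both boundary operators, is
\begin{align}
\label{high}
&\|u(t)\|_{m+1}^2+\int_0^t|\p_t^{m+1}u|^2dt'\nonumber\\
&\quad\le C\Bigl(\|u(0)\|_{m+1}^2+\|f(t)\|_{m-1}^2+|g(t)|_{m-1/2}^2
\nonumber\\
&\qquad+\int_0^t\bigl(\|\p_t^mf\|_0^2+|\p_t^mg|^2+\|u\|_{m+1}^2
\nonumber\\
&\qquad\qquad\qquad+\|\g\|_{m+1}^2\|u\|_m^2\bigr)dt'\Bigr).
\end{align}
At top order the sources need only time derivatives. This is what
allows us to include $Z_i$, which gains regularity only in time.


\section{The nonlinear problem}
\label{section:nonlinear}

In this Section we assume (\ref{criterion}). For the existence proof
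$\Omega$ is a region of $\mathbb R^3$, while the estimates hold also
on the slab. We write $U=(\g,Z,G)$, and include $\|Z\|_k$ in $\N_k$,
which on solutions gives an equivalent norm.

\subsection{Existence}

Smooth initial data $(\g,K,G)$ determine a formal Taylor series of $U$
at $t=0$ through the evolution equations. We call the initial and
boundary data {\em compatible} if this series obeys
(\ref{BC1}-\ref{BC4}) to all orders, as is necessary for a smooth
solution to exist.

Given a smooth $\bar U$ with this Taylor series, we define a new $U$
with the same initial data in three steps. In each, all coefficients
and all terms $P$ and $P'$ are evaluated on $\bar U$. First integrate
(\ref{E2}) for $Z$. Then solve (\ref{E3}) with
(\ref{BC1}-\ref{BC2}) for $G$, using the new $Z$. Last, solve
(\ref{E1}) with (\ref{BC3}-\ref{BC4}) and (\ref{BC5}-\ref{BC6}) for
$\g$, using the new $Z$ and $G$. The formal series solves each of
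these linear problems. Their data are therefore compatible, and $U$
exists, is smooth, and has the same Taylor series.

Let $k\ge5$. Suppose that $\N_{k-1}[\bar U]$, $\N_{k-1}[U]$ and
$\bar\g^{-1}$ are bounded, and let constants depend on these bounds,
on $\N_k(0)$ and on $\|F\|_{H^k}$. Put
\begin{equation}
Y\equiv1+\N_k[\bar U]+\N_k[U],\qquad J\equiv1+\int_0^tY^2dt' .
\end{equation}
We use the product rule and the Moser estimates, by which the highest
norm of a smooth function of the fields is bounded linearly in the
highest norm of the fields.

\paragraph{The variable $Z$}

Equation (\ref{E2}) and integration in time give
\begin{equation}
\label{Zest}
\|\p_tZ\|_k\le CY,\qquad \|Z(t)\|_k^2\le CJ .
\end{equation}

\paragraph{The variable $G$}

Use (\ref{high}) with $m=k-1$. The sources have the form
$f=a\,\p^2Z+P'$ and $g=a\,\p Z+P$. Then
\begin{align}
\|f\|_{k-2}+|g|_{k-3/2}&\le C(1+\|Z\|_k),\\
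\|\p_t^{k-1}f\|_0+|\p_t^{k-1}g|&\le C(Y+\|\p_tZ\|_k).
\end{align}
The second line holds because the only terms with $k+1$ derivatives of
$Z$ contain a time derivative. With (\ref{Zest}),
\begin{equation}
\label{Gest}
\|G(t)\|_k^2+\int_0^t|\p_t^kG|^2dt'\le CJ .
\end{equation}

\paragraph{The metric}

Use (\ref{high}) with $m=k$. Now $f=a\,\p Z+P$, and $g$ is affine in
$Z$, $G$ and $F$ with coefficients that depend on $(t,x,\bar\g)$. Then
\begin{align}
\|f\|_{k-1}+|g|_{k-1/2}&\le C(1+\|Z\|_k+\|G\|_k),\\
\|\p_t^kf\|_0+|\p_t^kg|&\le C\Bigl(Y+\|\p_tZ\|_k+|\p_t^kG|\nonumber\\
&\qquad\quad+\sum_{j\le k}|\p_t^jF|\Bigr).
\end{align}
The boundary value of $\p_t^kG$ is not controlled by $\N_k$, but it is
exactly what (\ref{Gest}) supplies. Altogether,
\begin{equation}
\label{step}
\N_k[U](t)^2\le C_k\Bigl(1+\int_0^t
\left(\N_k[\bar U]^2+\N_k[U]^2\right)dt'\Bigr).
\end{equation}

We iterate this map, starting from any smooth $U^0$ with the given
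Taylor series. Take $k=5$, let $C_5$ correspond to the bounds
$\N_4\le\N_4(0)+1$ and $\g_{ij}\ge\g_{ij}(0)/2$, and choose
$A^2=4C_5+2\N_5(0)^2$. On a short enough time interval we have
$\N_5[U^0]\le A$. On a short enough interval, $\N_5[\bar U]\le A$ also
implies $\N_5[U]\le A$, by (\ref{step}) and Gronwall's inequality. The
assumed lower-order bounds are maintained there by (\ref{integrate})
and continuity in time.

All iterates are thus bounded in $\N_5$ on a common interval. Since
(\ref{step}) is linear in the highest norm, induction on $k$ bounds
them in every $\N_k$ on the same interval.

The difference $\delta U$ of two successive iterates obeys the same
three linear problems, with zero data and with sources linear in the
previous difference $\delta\bar U$. We repeat the estimates above at
order $k-1$. The new terms are of the form $\delta a\,\p^2\g$,
$\delta a\,\p^2G$, $\delta a\,\p^2Z$ and their boundary analogues, and
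the $\N_k$ bounds control their second factors. Outside the time
integrals, $\delta\bar U$ enters only through $\N_{k-2}$, to which
(\ref{integrate}) applies. Hence
\begin{equation}
\label{contraction}
\N_{k-1}[\delta U](t)^2\le C\int_0^t\N_{k-1}[\delta\bar U]^2dt' .
\end{equation}
The iterates therefore converge in every norm. The limit is a smooth
solution of the extended problem, and so of the original one.

For this solution (\ref{step}) holds with $\bar U=U$. It bounds
$\N_5$, and then every $\N_k$, up to a time $t_*$ that depends only on
$C_5$ and $A$. The solution can be restarted while these bounds hold,
and so exists up to $t_*$.

\subsection{Uniqueness and continuous dependence}

The argument for (\ref{contraction}) applies to the difference of any
two smooth solutions. Keeping the data terms, it gives
\begin{equation}
\label{lipschitz}
\sup_t\N_{k-1}[\delta U]\le
C\left(\N_{k-1}[\delta U](0)+\|\delta F\|_{H^{k-1}}\right),
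\end{equation}
where $C$ depends on the $\N_k$ bounds of the two solutions and the
$H^k$ norms of their boundary data. In particular, solutions are
unique.

The linearisation around a smooth solution has the same structure,
with smooth coefficients. The three steps then apply for every
$k\ge2$, since they use (\ref{high}) only with $m=k-1$ and $m=k$. This
proves (\ref{WP}).

\subsection{Constraint preservation}

Let $E_{ij}$ be the last three terms of (\ref{Kdot}). The contracted
Bianchi identities give
\begin{align}
\p_0H&=-2D^iM_i+\dots,\\
\p_0M_i&=-\tfrac12D_iH+D^jE_{ij}-D_i{E^j}_j+\dots,
\end{align}
where the dots are linear and homogeneous in $(H,M_i,E_{ij})$. With
(\ref{Gdot}), these become
\begin{equation}
\p_t\Theta=\ell,\qquad \Box G_i=-(1+4c)\,\p_i\Theta+\ell ,
\end{equation}
where $\ell$ stands for terms linear and homogeneous in
$(G,\p G,\Theta)$, with coefficients that are smooth on the given
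solution. The boundary conditions (\ref{BC1}-\ref{BC2}) are also
homogeneous.

Use (\ref{high}) with $m=1$, together with
$\|\p_t\Theta\|_1\le C(\|G\|_2+\|\Theta\|_1)$. Gronwall's inequality
then bounds $\|G\|_2+\|\Theta\|_1$ by a multiple of its initial value.
That value is zero if $G_i$, $H$ and $M_i$ vanish initially.

To summarise, let (\ref{ranges}) and (\ref{criterion}) hold, and let
the data be smooth and compatible. {\em Then the nonlinear problem
(\ref{gdot}-\ref{Gdot}), (\ref{BC1}-\ref{BC4}) has a unique smooth
solution on $[0,t_*]\times\Omega$. The time $t_*>0$ depends on the
data only through bounds on $\N_5(0)$, $\g^{-1}(0)$ and
$\|F\|_{H^5}$. For each $k\ge5$, $\N_k$ is bounded on this interval in
terms of $\N_k(0)$ and $\|F\|_{H^k}$. The estimates (\ref{lipschitz})
and (\ref{WP}) hold. If the constraints are obeyed initially, the
solution obeys the vacuum Einstein equations.}


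\section{Mode analysis}
\label{section:modes}

We now prove that (\ref{criterion}) is necessary. The background is
Minkowski spacetime on the slab, with $Q=1$ and $\beta^i=0$, and
$\g_{ij}$ denotes the linear perturbation. We use complex solutions,
whose real and imaginary parts are real ones. Every counterexample
obeys all the constraints. It therefore applies to both formulations,
whatever the values of $r_1$, $r_2$, $w$ and $\nu$ and the terms
$\{G\}$.

\subsection{Vacuum perturbations}

Let $\varphi$, $\chi$ and $\psi$ solve the flat wave equation, be
independent of $x^3$, and be proportional to $e^{i\omega x^2}$ with
$\omega$ a positive integer. Put
\begin{align}
\g_{11}&=\p_1^2\varphi-\chi, & \g_{12}&=\p_1\p_2\varphi, &
\g_{13}&=-\p_2\psi,\nonumber\\
\g_{22}&=\p_2^2\varphi-\chi, & \g_{33}&=\chi, & \g_{23}&=\p_1\psi.
\label{ansatz}
\end{align}
Then $\Box\g_{ij}=0$ and $\p^j\g_{ij}=\p_i{\g^j}_j$. This is a solution
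of the linearised equations with $Z_i=G_i=0$, and so obeys
(\ref{BC1}-\ref{BC2}).

Let all three potentials be proportional to $e^{st}$ and have the same
profile in $x^1$. Write $\mu=\sqrt{s^2+\omega^2}$, with $\re\mu>0$ for
$\re s>0$, and let $\Lambda$ be the logarithmic derivative of the
profile at $x^1=L$. Thus $\Lambda=\mu$ for the profile $e^{\mu x^1}$,
and $\Lambda=\mu\tanh\mu L$ for $\cosh\mu x^1$. At $x^1=L$,
(\ref{BC3}-\ref{BC4}) become
\begin{align}
F&=(\Lambda+r_3s)\left[(s^2+\theta\omega^2)\varphi-\chi\right]
+2\theta z\omega^2\Lambda\varphi,\nonumber\\
F_{22}^{\rm TF}&=-\tfrac12(\Lambda+r_4s)(\omega^2\varphi+2\chi)
-z\omega^2\Lambda\varphi,\nonumber\\
F_{23}&=\Delta_o\psi .
\end{align}
Choosing $\chi$ so that $F_{22}^{\rm TF}=0$, we find
$F=(\Lambda+r_3s)\Delta_e\varphi$. The even and odd determinants are
\begin{align}
\Delta_e={}&s^2+\left(\theta+\tfrac12\right)\omega^2\nonumber\\
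&+z\omega^2\left({\Lambda\over\Lambda+r_4s}
+{2\theta\Lambda\over\Lambda+r_3s}\right), \label{De}\\
\Delta_o={}&s^2+(1+z)\omega^2+r_4s\Lambda . \label{Do}
\end{align}

Set $\Lambda=\mu$, and consider imaginary $s$ with $|s|\ge\omega$.
Then $p\equiv\mu/s$ lies in $[0,1)$, and $s^2=-\omega^2/(1-p^2)$. As
$p$ runs from $0$ to $1$, both determinants are real and continuous,
and tend to $-\infty$. At $p=0$ their values are
\begin{equation}
\Delta_e=\left(\theta-\tfrac12\right)\omega^2,\qquad
\Delta_o=z\omega^2 .
\end{equation}
If $\theta>1/2$ or $z>0$, one of them therefore has a zero $s_0$ with
$0<p<1$. This is a plane wave that the homogeneous boundary conditions
allow to enter the domain. Zeros of this kind characterise the ``weakly
real'' class of \cite{BRSZ}. If $\theta=1/2$ or $z=0$, there is a
glancing zero $s_0=i\omega$, with $p=0$. Between them, these cases
exhaust the complement of (\ref{criterion}).

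\subsection{Loss of derivatives}

Take $s=s_0+\eta$, with $\eta=\omega^\epsilon$ and $0<\epsilon<1$, and
the profile $e^{\mu(x^1-L)}$. Use the potential whose determinant
$\Delta$ vanishes at $s_0$, with amplitude $\omega^{-2}$ for $\varphi$
or $\omega^{-1}$ for $\psi$. Then $\g_{ij}$ is of order one at
$x^1=L$, $t=0$. The boundary data are $O(|\Delta|/\omega)$ there, and
are smaller than any power of $\omega$ at $x^1=-L$. For large
$\omega$,
\begin{align}
\N_k(t_0)&\ge C^{-1}e^{\eta t_0}\,\omega^{k+1}(\re\mu)^{-1/2},\\
\|F\|_{H^k}&\le Ce^{\eta t_0}\,\omega^{k}\,\eta^{-1/2}\,b,
\end{align}
where $b$ is the bound on $|\Delta|/\omega$ given next. Moreover
$\N_k(0)=e^{-\eta t_0}\N_k(t_0)$ is negligible.

At a zero with $p>0$, $\mu$ is analytic in $s$, so that
$\re\mu\sim\eta$ and we can take $b=\eta$. At a glancing zero,
$\re\mu\sim|\mu|\sim(\omega\eta)^{1/2}$ and we can take
$b=(\omega\eta)^{1/2}$. Hence
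\begin{equation}
{\N_k(t_0)\over\N_k(0)+\|F\|_{H^k}}\ge C^{-1}
\begin{cases}
\omega^{1-\epsilon}, & p>0,\\
\omega^{(1-\epsilon)/4}, & p=0.
\end{cases}
\end{equation}
So (\ref{WP}) fails for every $k$ and $t_0$. As $\epsilon$ is
arbitrary, at least one derivative of the boundary data is lost in the
first case, and at least a quarter of a derivative in the second.

The NOR example of GM has $z=0$ and $\theta=1$, and their BSSN example
has $z=0$ and $\theta=3/5$. Both lose a full derivative. In the first,
$s_0^2=-\frac32\omega^2$, which matches the speed $\sqrt{3/2}$ that GM
found in their Dirichlet and Neumann boundary systems.

\subsection{Growing modes}

If $z>0$ or $\theta>1/2$, the estimate fails even with $F=0$. For
$z=0$ this is shown in Appendix~\ref{appendix:homogeneous}. For
$z\ne0$ the failure is more severe. Appendix~\ref{appendix:slab}
constructs, for all large $\omega$, exact modes on the slab with $F=0$
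and
\begin{equation}
\label{growth}
\re s={jp\over2L}\,\ln\omega\,\bigl(1+o(1)\bigr),
\end{equation}
where $j\ge1$ is the order of the zero $s_0$. A mode grows by the same
factor in every norm, so no choice of norm can restore (\ref{intro}).
Nor can any fixed loss of derivatives hold for all times. The wave
needs a time $2L/p$ to cross the slab, and gains a factor of about
$\omega^j$ at each reflection. A loss that accumulates in this way was
studied for first-order systems in a strip by Benoit \cite{Benoit}.

The half-space mode test does not see these modes when $z<0$. A mode
of the principal part with $\re s>0$ has $Z_i=0$ by (\ref{E2}), and
then $G_i=0$, as its rescalings would otherwise violate (\ref{basic}).
For $\omega=0$ it vanishes because all $r_i>0$. For $\omega\ne0$ it
has the form (\ref{ansatz}), since three independent conditions leave
three of the six components free. With $\Lambda=\mu$ we have
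\begin{align}
{\Delta_e\over s}={}&s+\left(\theta+\tfrac12\right)(1+2z){\omega^2\over s}
\nonumber\\
&-z\omega^2\left({r_4\over\mu+r_4s}+{2\theta r_3\over\mu+r_3s}\right),\\
{\Delta_o\over s}={}&s+(1+z){\omega^2\over s}+r_4\mu .
\end{align}
For $z\le0$ both have positive real part, so there is no such mode.
The conditions with $z<0$ and $\theta>1/2$ thus pass the mode test,
and yet have arbitrarily large growth rates on the slab.

For $z>0$ the mode test itself can fail. Take $\kappa_3=\kappa_4=0$,
and put $s=\omega\sinh\xi$, $\mu=\omega\cosh\xi$ and $X=e^{2\xi}$.
Then $\Delta_e=0$ becomes
\begin{equation}
X^2+(4\theta+2y)X+1+2y=0,\quad y\equiv z(1+2\theta).
\end{equation}
For $\theta=1/4$ and $z=1/6$ the roots are $X=(-3\pm i\sqrt{15})/4$.
They give $\re\xi>0$ and $|{\rm Im}\,\xi|<\pi/2$, and therefore
$\re s>0$ and $\re\mu>0$. The growth rate is now proportional to
$\omega$.


\section{Conclusions}
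\label{section:conclusions}

For characteristic speeds $0$ and $\pm1$ and $|\kappa_i|<1$, the
boundary conditions of GM are well-posed exactly when $z<0$ and
$\theta<1/2$. In that range their conjecture holds for the full
nonlinear BSSN and NOR equations, with estimates that lose no
derivatives and that cover the constraint-violating solutions met in
free evolution. Elsewhere it is false, as is the conjecture that the
half-space mode test is sufficient.

The free coefficients in a symmetriser are therefore not a matter of
convention once they have entered the boundary conditions. For
$a=b=1$, the criterion in the notation of GM is $c_3>0$, together with
$c_7>c_0$ for NOR or $c_7>4c_0/3$ for BSSN. Their examples become
well-posed if $(c_3,c_7)$ is changed to $(1/8,3/2)$ for NOR and to
$(1/8,2)$ for BSSN. The new values still give positive energies. The
field equations are unchanged, and one can take all $\kappa_i=0$. We
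have not tested these conditions numerically.

Part of the analysis extends to the subluminal members of the family,
$\sigma<1$. The $\psi$ modes are transverse and tracefree, so they
solve the linearised equations for any $\sigma$, and they enter the
boundary conditions only through (\ref{BC4}). Hence $z<0$ is necessary
in all cases. We have not found the full criterion for $\sigma<1$, nor
treated $\kappa_i=\pm1$, a normal shift or a boundary with corners. We
have also not decided whether the cases that pass the mode test but
violate (\ref{criterion}) can be solved with a loss of derivatives.


\appendix

\section{Parameters of the boundary conditions}
\label{appendix:parameters}

Here $a$, $b$, $c_i$, $w_i$, $C_\pm$, $C_{\pm A}$, $U_\pm$, $V_\pm$
and $U_{\pm AB}$ have the same meaning as in \cite{GM}, with
$\sigma=ab=1$. Our $G_i$ is $a$ times theirs. The boundary conditions
of GM set $C_+-\kappa_1C_-$ and $C_{+A}-\kappa_2C_{-A}$ to zero, and
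prescribe $V_+-\kappa_3V_-$ and $U_{+AB}-\kappa_4U_{-AB}$.

In their characteristic variables we eliminate $f_i$ or
$\tilde\Gamma^i$ in favour of $G_i$, and substitute
$K_{ij}=-\p_0\g_{ij}/2$ and, in the principal part, $2M_i=\p_0G_i$. Up
to factors common to both signs, we obtain
\begin{align}
C_\pm&\propto(\pn\pm\p_0)G_n-w\,\p^AG_A-(1+4c)\Theta,\nonumber\\
C_{\pm A}&\propto(\pn\pm\p_0)G_A+w\,\p_AG_n,\nonumber\\
V_\pm&\propto(\pn\pm\p_0)v-2\theta z\,\p^AN_A-\nu Z_n,\nonumber\\
U_{\pm AB}&\propto(\pn\pm\p_0)T_{AB}+2z\,[\p_{(A}N_{B)}]^{\rm TF},
\end{align}
and hence (\ref{BC1}-\ref{BC4}). In both formulations
\begin{equation}
z=2a-2-2\,{c_3-(b-1)^2c_1\over c_0}.
\end{equation}
This is their $z_2$ for NOR, and their $-z_5$ for BSSN. The other
parameters are, for NOR and BSSN respectively,
\begin{align}
\theta&={c_0\over c_0+c_7}, & w&={b^2w_2\over w_1}, & \nu&=2,\\
\theta&={3c_0\over2c_0+3c_7}, & w&={b^2w_2\over3w_1}, &
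\nu&={4\theta\over3}.
\end{align}

Only $V_\pm$ needs an intermediate step. Put
$W_\pm\equiv(\pn\pm\p_0)S+2z\,\p^AN_A$, and note that
$Z_n=G_n+\p^AN_A-\pn S$. For NOR,
\begin{equation}
V_\pm=Z_n+z\,\p^AN_A-\tfrac12(\pn\pm\p_0)\g_{nn}
-\tfrac12(1-\theta)W_\pm .
\end{equation}
For BSSN, omitting the conformal factor, $U_\pm=4Z_n+3W_\pm$ and
\begin{equation}
V_\pm=\tfrac12(\pn\pm\p_0)(\g_{nn}+S)-\tfrac16\theta\,U_\pm .
\end{equation}

The positivity conditions of GM require $c_0+3c_7>0$ for NOR and
$c_7>0$ for BSSN. Either is equivalent to $0<\theta<3/2$. Their
condition on $c_3$ can be written as
$-\frac12<z<-\frac12+\frac52Y_0$, where
\begin{equation}
Y_0={b^2c_1-c_0-c_7\over3b^2c_1-c_0-3c_7}\quad\hbox{or}\quad
Y_0={3c_1-2a^2c_0\over9c_1}
\end{equation}
for NOR and BSSN respectively. In both cases $Y_0$ increases from $0$
to $1/3$ over the allowed range of $c_1$. Their conditions on the
constraint energy give $-1<w<1/2$. This establishes (\ref{ranges}).


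\section{Growing modes on the slab}
\label{appendix:slab}

Let $\Delta=\Delta_o$ if $z>0$, and $\Delta=\Delta_e$ if $z<0$ and
$\theta>1/2$. We use the profile $\cosh\mu x^1$. By reflection
symmetry, the homogeneous conditions hold at $x^1=-L$ if they hold at
$x^1=L$. We must therefore solve $\Delta(s,\Lambda)=0$ with
$\Lambda=\mu\tanh\mu L$.

A hat denotes division by $\omega$. Let $(\hat s_0,\hat\mu_0)$ be a
zero of $\Delta(s,\mu)$ with $0<p<1$. We have $\p_\Lambda\Delta_o=r_4s$
and
\begin{equation}
\p_\Lambda\Delta_e=z\omega^2s\left({r_4\over(\Lambda+r_4s)^2}
+{2\theta r_3\over(\Lambda+r_3s)^2}\right).
\end{equation}
Neither vanishes at the zero, where $s$ and $\Lambda=ps$ are
imaginary. Also $ds/d\mu=p\ne0$ there. Near the zero, $\Delta=0$
therefore defines $\hat\Lambda$ as an analytic function of $\hat\mu$.
It equals $\hat\mu$ at $\hat\mu_0$, but not identically, so that
\begin{equation}
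{\hat\mu-\hat\Lambda\over\hat\mu+\hat\Lambda}
=(\hat\mu-\hat\mu_0)^jh(\hat\mu),
\end{equation}
with $j\ge1$, $h$ analytic and $h(\hat\mu_0)\ne0$.

The condition $\Lambda=\mu\tanh\mu L$ says that this quotient equals
$e^{-2\mu L}$. Put $M=2L\omega$ and $\zeta=M(\hat\mu-\hat\mu_0)$, and
write $e^{M\hat\mu_0}=e^{i\vartheta}$ with $0\le\vartheta<2\pi$. It is
enough to solve
\begin{equation}
\zeta=j\ln M-j\ln\zeta-\ln h(\hat\mu_0+\zeta/M)-i\vartheta .
\end{equation}
On the disc $|\zeta-j\ln M|\le\frac12j\ln M$, the right side equals
$j\ln M+O(\ln\ln M)$ and has derivative $O(1/\ln M)$. For large $M$ it
is a contraction of the disc into itself. The fixed point has
$\zeta=j\ln M+O(\ln\ln M)$. Since
$s-\omega\hat s_0=p\zeta(1+o(1))/2L$, this gives (\ref{growth}).


\section{Homogeneous boundary data with $z=0$}
\label{appendix:homogeneous}

Let $z=0$ and $\tau^2\equiv\theta+1/2>1$. In (\ref{ansatz}) take
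$\psi=0$ and $\chi=\p_1^2\varphi-(1-\theta)\omega^2\varphi$. Then
$v=0$ and $T_{22}=-(\p_t^2+\tau^2\omega^2)\varphi$. The boundary
conditions with $F=0$ reduce to
\begin{equation}
\label{scalarBC}
(\p_t^2+\tau^2\omega^2)(\pn+r_4\p_t)\varphi=0 .
\end{equation}

Let $\Phi(t,x)$ solve $\p_t^2\Phi=\p_x^2\Phi-\Phi$ on $x\le0$, with
zero initial data and
\begin{equation}
(\p_x+r_4\p_t)\Phi=h(t)\,e^{i\tau t}\quad\hbox{at } x=0 .
\end{equation}
Here $h\ge0$ is smooth, vanishes near $t=0$, and equals $1$ for
$t\ge1$. Then $\Phi$ is smooth, is supported in $x\ge-t$, and for
$t\ge1$ obeys (\ref{scalarBC}) with $\omega=1$.

Its Laplace transform at $s=i\tau+\eta$ is
\begin{equation}
{e^{\mu x}\over\mu+r_4s}\int_0^\infty h(t)\,e^{-\eta t}\,dt .
\end{equation}
Because $\tau>1$, $\re\mu=O(\eta)$ as $\eta\to0$, and so the $L^2$
norm of the transform is at least $C^{-1}\eta^{-3/2}$. If
$\|\Phi(t)\|_{L^2}$ were bounded, that norm would be $O(\eta^{-1})$.
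Hence $\|\Phi(t)\|_{L^2}$ is unbounded.

Now take
\begin{equation}
\varphi=\omega^{-2}\,\Phi\bigl(1+\omega t,\,\omega(x^1-L)\bigr)\,
e^{i\omega x^2}.
\end{equation}
For $t\le t_0\le L$ and large $\omega$, this vanishes near $x^1=-L$,
and gives a vacuum solution on the slab with $F=0$. It has
$\N_k(0)\le C\omega^{k+1/2}$. From $S=-\omega^2\varphi$ we also have
$\N_k(t)\ge C^{-1}\omega^{k+1/2}\|\Phi(1+\omega t)\|_{L^2}$. Thus
$\sup_{t\le t_0}\N_k(t)/\N_k(0)\to\infty$ as $\omega\to\infty$.


\end{document}
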